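\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}

\title[The Gelfand-Levitan formula on quantum graphs]{A short proof of the Gelfand-Levitan
trace formula for generic quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the trace formula of Freitas and Lipovsk\'y for quantum graphs with
arbitrary edge lengths whose coupling matrix does not have the eigenvalue $-1$. It uses the
variational principle and an explicit cubic correction of the Neumann eigenfunctions, and needs
no secular equation, asymptotic expansions or complex analysis. An example shows that the terms
of the series must in general be summed in groups.
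\end{abstract}

\maketitle

\section{Introduction}
Let $\lambda_0(q)<\lambda_1(q)<\dots$ be the Neumann eigenvalues of
$-\mathrm{d}^2/\mathrm{d}x^2+q$ on $[0,\pi]$. The trace formula of Gelfand and
Levitan~\cite{GL} states that, if $q$ is sufficiently regular, then
\[
 \sum_{n=0}^\infty\left[\lambda_n(q)-\lambda_n(0)-\frac1\pi\int_0^\pi q(x)\dd x\right]
 =\frac14[q(\pi)+q(0)]-\frac1{2\pi}\int_0^\pi q(x)\dd x\,.
\]
The literature which grew out of this identity is surveyed in~\cite{SP06}.

On quantum graphs, formulas of this kind were first found for edges of equal length, see for
instance~\cite{Ca,Ya}. Freitas and Lipovsk\'y~\cite{FL} then treated arbitrary lengths and
topology, for every coupling matrix which does not have $-1$ as an eigenvalue. For a graph with
$d$ edges, they expand the fundamental solutions at high energy, compute three orders of a
$2d\times2d$ secular determinant, locate its zeros by Rouch\'e's theorem and integrate its
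logarithm along growing contours. We know of no other proof of their formula. The aim of this
paper is to give one which needs none of these steps.

To state the result we recall how the eigenvalues are labelled in~\cite{FL}. Let
$\ell_1,\dots,\ell_d$ be the edge lengths, and let $\mu_1\le\mu_2\le\dots$ be the numbers
$n\pi/\ell_i$, $1\le i\le d$, $n\ge0$, listed with multiplicity and with ties broken in any way.
Let $\lambda_1(q)\le\lambda_2(q)\le\dots$ now denote the eigenvalues of the graph with potential
$q$. If the pair $(i,n)$ occupies the $m$-th place in the first list, we write
$\lambda_{in}(q)=\lambda_m(q)$.

We also need to specify the order of summation. Fix any $\delta$ with
$0<\delta\le\pi/(2d\max_i\ell_i)$, and call $N>0$ \emph{admissible} if
\[
 |N-\mu_m|\ge\delta\quad\text{for all } m\,.
\]
Among any $d+1$ consecutive $\mu_m$ two come from the same edge, so one of the $d$ gaps between
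them has length at least $2\delta$ and an admissible midpoint. The admissible numbers are
therefore unbounded, and cut the sequence $\{\mu_m\}$ into groups of at most $d$ terms.

\begin{thmx}[Freitas and Lipovsk\'y]\label{thm:main}
Consider a quantum graph with edge lengths $\ell_1,\dots,\ell_d$, a coupling matrix $U$ with
$-1\notin\sigma(U)$, and a real potential $q$ with components $q_i\in W^{1,1}((0,\ell_i))$.
Put $\bar q_i=\frac1{\ell_i}\int_0^{\ell_i}q_i(x)\dd x$. Then, with $N$ running through the
admissible numbers,
\begin{equation}\label{eq:main}
 \lim_{N\to\infty}\sum_{i=1}^d\sum_{n=0}^{\lfloor N\ell_i/\pi\rfloor}
 \left[\lambda_{in}(q)-\lambda_{in}(0)-\bar q_i\right]
 =\sum_{i=1}^d\left\{\frac14[q_i(\ell_i)+q_i(0)]-\frac12\,\bar q_i\right\}.
\end{equation}
In particular, the iterated sum
$\sum_{i=1}^d\sum_{n=0}^\infty[\lambda_{in}(q)-\lambda_{in}(0)-\bar q_i]$ has this value
whenever its inner series converge.
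\end{thmx}

In~\cite{FL} the left-hand side is written as the iterated sum and is evaluated, at the end of
Section~4 there, as the limit in~\eqref{eq:main}. We keep the limit in the statement because the
inner series can diverge, even for Neumann conditions and a potential which is constant on each
edge (Appendix~\ref{sec:example}). Thus Theorem~\ref{thm:main} gives the formula in the sense in
which it is computed in~\cite{FL}, under the same hypotheses, and also in the literal sense
whenever that has a meaning.

The proof compares the graph with its $d$ edges taken separately with Neumann conditions, whose
eigenfunctions are cosines. By the variational principle, the sum of the first $M$ eigenvalue
differences lies between the traces of $q$ against two spectral projections. Each cosine can be
made to satisfy the coupling condition by adding a small cubic near the vertices, and this shows
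that both projections are close in trace norm to the Neumann one. The trace of $q$ against the
Neumann projection is explicit, and leads to the Fourier series of the $q_i$.

Several of these ideas are known. The reduction to a Fourier series goes back to Diki\u{\i}'s
proof on the interval~\cite{Di}, which uses asymptotics of eigenvalues and eigenfunctions. The
closest work is that of Freitas and Kennedy~\cite{FK}, who bound finite sums of eigenvalues
variationally and use the bounds to replace part of Diki\u{\i}'s argument. Nazarov, Stolyarov
and Zatitskiy~\cite{NSZ} derive trace formulas on an interval from the closeness of two spectral
functions, which they prove by estimating Green functions. The abstract theorems of Sadovnichii
and Podolskii~\cite{SP02} express a regularised trace through the eigenfunctions of the operator
without potential, which on a graph are not explicit. Finally, boundary layers and approximate
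eigenfunctions are classical tools~\cite{VL}. Our contribution is Lemma~\ref{lem:proj}, which
shows that a crude boundary layer already compares the projections in trace norm, with no prior
estimate on the eigenvalues or eigenfunctions of the graph.

Section~\ref{sec:model} fixes the notation, Section~\ref{sec:proj} compares the projections, and
Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The two classical theorems we use are
stated in Appendix~\ref{sec:classical}. Appendix~\ref{sec:example} contains the example, which
is not needed for the proof.

\section{Description of the model}\label{sec:model}
We work in $L^2=\bigoplus_{i=1}^dL^2((0,\ell_i))$, with norm $\|\cdot\|$. For $f$ in
$W^{2,2}=\bigoplus_{i=1}^dW^{2,2}((0,\ell_i))$, let $\Psi(f)\in\mathbb{C}^{2d}$ list the values
of $f$ at the $2d$ endpoints of the edges, and let $\Psi'(f)$ list its derivatives there, taken
in the direction into the edge. The topology of the graph and the vertex conditions are encoded
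in a unitary $2d\times2d$ matrix $U$ through the condition
$(U-I)\Psi(f)+\mathrm{i}(U+I)\Psi'(f)=0$. Since $-1\notin\sigma(U)$, this is equivalent to
\begin{equation}\label{eq:coupling}
 \Psi'(f)=-H\Psi(f)\,,\qquad H=-\mathrm{i}(U+I)^{-1}(U-I)\,.
\end{equation}
The Hamiltonian is $\cH_qf=-f''+qf$, on the domain $\mathcal{D}$ of all $f\in W^{2,2}$
satisfying~\eqref{eq:coupling}. The potential is bounded, and $\mathcal{D}$ does not depend on
it. The operator $\cH_q$ is self-adjoint and bounded below, and has compact
resolvent~\cite[Sections~1.4 and~3.1]{BK}.

Let $\phi_{in}$ be the function which vanishes outside the $i$-th edge and is given on it by
\[
 \phi_{i0}(x)=\frac1{\sqrt{\ell_i}}\,,\qquad
 \phi_{in}(x)=\sqrt{\frac2{\ell_i}}\,\cos\frac{n\pi x}{\ell_i}\quad(n\ge1)\,.
\]
Numbered in the same way as the $\mu_m$, these functions form a uniformly bounded orthonormal
basis $\{\phi_m\}$ of $L^2$, with $-\phi_m''=\mu_m^2\phi_m$ and $\Psi'(\phi_m)=0$.

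We put $\ell=\min_i\ell_i$. The letter $C$ denotes constants which depend only on the edge
lengths, $H$, $\|q\|_\infty$ and $\delta$.

\section{The spectral projections}\label{sec:proj}
Condition~\eqref{eq:coupling} can be met by changing the derivatives of a function at the
endpoints while keeping its values there. Such a change costs very little in $L^2$.

\begin{lemma}\label{lem:cubic}
If $0<h\le\ell/2$ and $h\mu_m\le1$, then there is $f\in\mathcal{D}$ with
\[
 \|f-\phi_m\|\le Ch^{3/2}\,,\qquad \|(\cH_q-\mu_m^2)f\|\le Ch^{-1/2}\,.
\]
\end{lemma}
\begin{proof}
The cubic $p(t)=t(1-t/h)^2$ satisfies $p'(0)=1$ and $p(0)=p(h)=p'(h)=0$, and on $[0,h]$ we have
$|p|\le h$ and $|p''|\le4/h$. Let $c=-H\Psi(\phi_m)$, so that $|c|\le C$. Define $w$ to be
$c_jp(t)$ at distance $t\le h$ from the $j$-th endpoint along its edge, $1\le j\le 2d$, and zero
elsewhere. Then $w\in W^{2,2}$ and
\[
 \Psi(w)=0\,,\qquad\Psi'(w)=c\,,\qquad\|w\|\le|c|\,h^{3/2}\,,\qquad\|w''\|\le4|c|\,h^{-1/2}\,.
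\]
Hence $f=\phi_m+w$ satisfies~\eqref{eq:coupling} and the first estimate. The second follows from
$(\cH_q-\mu_m^2)f=qf-w''-\mu_m^2w$ and $\mu_m^2\le h^{-2}$.
\end{proof}

Given $N$, let $P_q$ be the spectral projection of $\cH_q$ for the interval $(-\infty,N^2)$, and
let $\Pi$ be the orthogonal projection onto the span of the $\phi_m$ with $\mu_m<N$. Both have
finite rank.

\begin{lemma}\label{lem:proj}
For every admissible $N\ge2/\ell$ and every bounded operator $B$ on $L^2$,
\[
 |\Tr(BP_q)-\Tr(B\Pi)|\le C\|B\|\,N^{-1/4}\,.
\]
\end{lemma}
\begin{proof}
Computing the traces in the basis $\{\phi_m\}$, we see that the left-hand side is at most
$\|B\|\sum_m\|(P_q-\Pi)\phi_m\|$. Fix $m$, put
\[
 \rho_m=|N-\mu_m|\,,\qquad h=\frac1{N+\mu_m}\,,
\]
and take $f$ from Lemma~\ref{lem:cubic}. We have $(P_q-\Pi)\phi_m=\pm Q\phi_m$, where $Q=P_q$ if
$\mu_m>N$ and $Q=I-P_q$ if $\mu_m<N$. In both cases $Q$ is a spectral projection of $\cH_q$ for
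eigenvalues at distance at least $|N^2-\mu_m^2|=\rho_m/h$ from $\mu_m^2$. By the spectral
theorem, $\|Qf\|\le(h/\rho_m)\|(\cH_q-\mu_m^2)f\|$. Therefore
\[
 \|(P_q-\Pi)\phi_m\|\le\|Qf\|+\|f-\phi_m\|
 \le C\left(\frac{h^{1/2}}{\rho_m}+h^{3/2}\right)
 \le 2CN^{-1/4}\rho_m^{-5/4}\,,
\]
where the last step uses $h\le1/N$ and $h\le1/\rho_m$. For each edge and on each side of $N$,
the $\rho_m$ form an arithmetic progression with difference $\pi/\ell_i$ and smallest term at
least $\delta$. Hence $\sum_m\rho_m^{-5/4}$ is bounded independently of $N$, and the lemma
follows.
\end{proof}

\section{Proof of the main result}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be admissible and let $M=\Tr\Pi$ be the number of $\mu_m$ below $N$. We apply
Lemma~\ref{lem:proj} to both $\cH_q$ and $\cH_0$. With $B=I$ it shows that, for large $N$, the
ranks of $P_q$ and $P_0$ differ from $M$ by less than one, and so are equal to $M$. Thus $P_q$
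and $P_0$ project onto the spans of the first $M$ eigenfunctions of $\cH_q$ and $\cH_0$,
respectively.

In the variational principle (Theorem~\ref{thm:fan}), use the first $M$ eigenfunctions of
$\cH_q$ as trial functions for $\cH_0=\cH_q-q$, and those of $\cH_0$ as trial functions for
$\cH_q=\cH_0+q$. This gives
\[
 \Tr(qP_q)\le\sum_{m=1}^M[\lambda_m(q)-\lambda_m(0)]\le\Tr(qP_0)\,.
\]
By Lemma~\ref{lem:proj} with $B=q$, both bounds are $\Tr(q\Pi)+\mathrm{O}(N^{-1/4})$. Now
$\Tr(q\Pi)=\sum_{m\le M}\langle q\phi_m,\phi_m\rangle$, where
$\langle q\phi_{i0},\phi_{i0}\rangle=\bar q_i$ and, for $n\ge1$,
\[
 \langle q\phi_{in},\phi_{in}\rangle
 =\bar q_i+\frac1{\ell_i}\int_0^{\ell_i}q_i(x)\cos\frac{2n\pi x}{\ell_i}\dd x\,.
\]
The indices $m\le M$ correspond to the pairs $(i,n)$ with $n\le\lfloor N\ell_i/\pi\rfloor$, and
so
\[
 \sum_{i=1}^d\sum_{n=0}^{\lfloor N\ell_i/\pi\rfloor}
 [\lambda_{in}(q)-\lambda_{in}(0)-\bar q_i]
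 =\sum_{i=1}^d\sum_{n=1}^{\lfloor N\ell_i/\pi\rfloor}
 \frac1{\ell_i}\int_0^{\ell_i}q_i(x)\cos\frac{2n\pi x}{\ell_i}\dd x+\mathrm{O}(N^{-1/4})\,.
\]
Each $q_i$ is continuous and of bounded variation on $[0,\ell_i]$. By the Dirichlet--Jordan
theorem (Theorem~\ref{thm:jordan}), the $i$-th sum on the right tends to
$\frac14[q_i(\ell_i)+q_i(0)]-\frac12\bar q_i$. This proves~\eqref{eq:main}.
\end{proof}

Before the last step only the boundedness of $q$ was used. Formula~\eqref{eq:main} therefore
holds for all real potentials of bounded variation, with $q_i(0)$ and $q_i(\ell_i)$ read as
one-sided limits.

\appendix
\section{Two classical theorems}\label{sec:classical}
The first is Ky Fan's variational principle~\cite{Fan}, which we recall with its usual proof.

\begin{theorem}\label{thm:fan}
Let $A$ be self-adjoint and bounded below, with compact resolvent and eigenvalues
$\alpha_1\le\alpha_2\le\dots$. If $f_1,\dots,f_M$ are orthonormal and lie in the domain of $A$,
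then $\sum_{m=1}^M\alpha_m\le\sum_{j=1}^M\langle Af_j,f_j\rangle$.
\end{theorem}
\begin{proof}
Let $\{u_m\}$ be a corresponding orthonormal eigenbasis and put
$t_m=\sum_j|\langle f_j,u_m\rangle|^2$. Then $0\le t_m\le1$ and $\sum_mt_m=M$. The right-hand
side equals $\sum_m\alpha_mt_m$, which exceeds the left-hand side by
$\sum_{m\le M}(\alpha_M-\alpha_m)(1-t_m)+\sum_{m>M}(\alpha_m-\alpha_M)t_m\ge0$.
\end{proof}

The second is the Dirichlet--Jordan theorem~\cite[Chapter~II, \S8]{Zy}, written at the origin
for the $L$-periodic extension of a function on $(0,L)$.

\begin{theorem}\label{thm:jordan}
If $g$ has bounded variation on $[0,L]$, then
\[
 \frac1L\int_0^Lg(x)\dd x+\sum_{n=1}^\infty\frac2L\int_0^Lg(x)\cos\frac{2n\pi x}{L}\dd x
 =\frac{g(0+)+g(L-)}2\,.
\]
\end{theorem}

\section{The order of summation}\label{sec:example}
Take $d=2$, $\ell_1=\pi$, $\ell_2=\pi/\sqrt2$, $U=I$ (Neumann conditions), $q_1=2$ and $q_2=0$.
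The eigenvalues of $\cH_0$ are the numbers $n^2$ and $2k^2$, and those of $\cH_q$ are $n^2+2$
and $2k^2$, where $n,k\ge0$. The positive $\mu_m$ are all distinct, so their labelling involves
no choice.

The equation $n^2+1=2k^2$ has infinitely many solutions, obtained from $(n,k)=(7,5)$ by
iterating $(n,k)\mapsto(3n+4k,2n+3k)$. For each of them, both operators have exactly $n+k$
eigenvalues below $n^2$. The next two are
\[
 \lambda_{1n}(0)=n^2\,,\quad\lambda_{2k}(0)=n^2+1\qquad\text{and}\qquad
 \lambda_{1n}(q)=n^2+1\,,\quad\lambda_{2k}(q)=n^2+2\,.
\]
Consequently
\[
 \lambda_{1n}(q)-\lambda_{1n}(0)-\bar q_1=-1\,,\qquad
 \lambda_{2k}(q)-\lambda_{2k}(0)-\bar q_2=1
\]
infinitely often, and both inner series diverge. In particular, the absolute convergence
asserted in~\cite[Corollary~4.5]{FL}, whose proof deals with sums over groups of eigenvalues,
does not hold term by term. In~\eqref{eq:main} the two terms cancel, since $\sqrt2\,k-n\to0$
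along these solutions and so, from some point on, no admissible $N$ separates them.

\end{document}
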